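\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\K{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{The flux quantum threshold for absolute continuity of the periodic magnetic Schr\"odinger operator in a layer and in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the operator $(-i\nabla-A)^2+V$ with periodic potentials in a layer or a cylinder of dimension $d\ge3$. Its spectrum is shown to be absolutely continuous if the magnetic flux between any two generators of the cylinder, taken over one period, is less than $2\pi$. No other smallness is required, $A$ is only continuous, and bounded operator-valued potentials may be added. In this class the constant $2\pi$ is sharp: in a rectangular wire with any larger homogeneous flux, a smoothing periodic potential creates an eigenvalue. In a planar channel with soft walls, a scalar potential does the same.
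\end{abstract}

\section{Introduction}

Let $M$ be a connected compact Riemannian manifold of dimension $k$, and form the cylinder
$$
\Xi=M\times\R^m,\qquad d=k+m,
$$
with points $(x,y)$. Our subject is the spectral type of the magnetic Schr\"odinger operator
$$
H=(-i\nabla-A)^2+V
$$
in $\Xi$, where $A$ and $V$ are periodic in $y$ with respect to a lattice $\Gamma\subset\R^m$. We begin with what is known.

For $d=2$ the spectrum is absolutely continuous for magnetic potentials of any size, both in the plane \cite{BS1} and in a strip \cite{ShS}.

For $k=0$, that is, in the whole space, the same was proved for smooth $A$ by Sobolev \cite{Sob}; see also \cite{KL,D1}. These proofs use the freedom to choose a long vector $b\in\Gamma$ along which the average of $A$ is almost constant. Danilov \cite{D1} requires a suitable average of the whole vector $A$ to stay within $\pi/|b|$ of a constant.

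For $k\ge1$ and $d\ge3$ the theory has been developed for $A=0$. Layers are treated in \cite{Su}, and cylinders in \cite{KF,FK,KU}. A magnetic field brings a new difficulty: averaging in $y$ does not remove the dependence of $A$ on $x$, and for $m=1$ there is no choice of direction at all. We know of no general result in this situation. The available methods cover small potentials, flat tori $M$ (through \cite{D1}), and operators with a reflection symmetry \cite{Fr}.

The present paper gives a sufficient condition which involves one gauge invariant quantity, the integral $\Phi$ of $A$ over a period of a generator of the cylinder. If $\Phi$ varies by less than one flux quantum $2\pi$, the spectrum is absolutely continuous (Theorem~\ref{t1}). The conditions on $V$ are those of \cite{FK}, and a bounded potential with values in operators on $L_2(M)$ may be added. In particular, smooth fields of any strength are allowed if their mixed components have zero mean (Corollary~\ref{c1}).

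The constant $2\pi$ cannot be increased in this statement. For a rectangular wire in a homogeneous field with any larger flux, we construct a smoothing operator-valued potential which produces an eigenvalue (Theorem~\ref{t2}). If the hard walls are replaced by a slowly growing confining potential, an eigenvalue is produced by an ordinary scalar potential, already for $d=2$ (Theorem~\ref{t3}). We do \emph{not} decide whether a scalar potential can produce an eigenvalue above the threshold when $M$ is compact.

The positive result follows the Thomas scheme \cite{Th}. As in \cite{BS1,Sob,KL}, the oscillating part of $A$ is removed by solving a $\bar\partial$-equation. We solve it only after passing to the high frequency limit, where no smoothness in directions transversal to the geodesic flow is needed. Averaging along geodesics is borrowed from the theory of damped waves \cite{Le,Sj}. The idea of building a rapidly decaying solution from a chain of modes with growing decay rates is familiar from \cite{Me}. Soft channels in a magnetic field were studied in \cite{EJK}, and eigenvalues of the Landau Hamiltonian with a periodic potential and no confinement in \cite{D2}.

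\section{Formulation of the result}

Put $\T=\R^m/\Gamma$ and $X=M\times\T$. Let $d\ge3$, and let one of the following hold:
\begin{itemize}
\item[(a)] $M$ is smooth and $\partial M=\emptyset$;
\item[(b)] $M$ is a segment (so that $\Xi$ is a layer) or a rectangular box, with the Dirichlet or the Neumann condition;
\item[(c)] $m=1$, $M$ is smooth, no geodesic has contact of infinite order with $\partial M$, and the Dirichlet condition is imposed.
\end{itemize}
Case (c) includes every plane domain bounded by analytic curves or by curves of nonvanishing curvature.

We identify vector fields with $1$-forms. Let $A$ be a continuous real vector field on $X$. Let $V\in L_p(X)$ be real, where $p>d/2$ in cases (a), (b), and $p>\max(d/2,d-2)$ in case (c). Let $W(y)$ be a bounded, weakly measurable, $\Gamma$-periodic function whose values are self-adjoint operators in $L_2(M)$. The operator $H$ is defined by the closed semibounded form
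\begin{equation}\label{form}
\int_\Xi\bigl(|(-i\nabla-A)u|^2+V|u|^2\bigr)\,dx\,dy+\int_{\R^m}\bigl(W(y)u(\cdot,y),u(\cdot,y)\bigr)\,dy
\end{equation}
on $H^1(\Xi)$, or on $H^1_0(\Xi)$ for the Dirichlet problem.

Fix a primitive vector $b\in\Gamma$, that is, a member of some basis. Put $T=|b|$, $e=b/T$, $A_e=\langle A,e\rangle$, and
$$
\Phi(x,y)=\int_0^T A_e(x,y+se)\,ds .
$$
By the Stokes formula, the difference between the values of $\Phi$ at two points is the magnetic flux through the strip swept out when a path joining them is shifted by $b$.

Let $\Sigma$ be the compact space of unit covectors $\xi$ on $X$ orthogonal to $e$, where covectors at the boundary that are mirror images of each other are identified. It carries the continuous geodesic flow $\varphi_t$. In case (b) the flow is defined by unfolding, and in case (c) it is the generalized billiard flow of Melrose and Sj\"ostrand \cite{MS}. For $S>0$ put
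$$
\Phi_S=\frac1S\int_0^S\Phi\circ\varphi_t\,dt\in C(\Sigma).
$$
We write $\osc=\max-\min$. Clearly $\osc\Phi_S\le\osc\Phi$.

\begin{theorem}\label{t1}
Suppose that $\osc\Phi<2\pi$ for some primitive $b\in\Gamma$ or, more generally, that $\osc\Phi_S<2\pi$ for some $b$ and $S$. Then the spectrum of $H$ is absolutely continuous.
\end{theorem}

\begin{cor}\label{c1}
Let $A$ be smooth, and let $A_0(x)\in\R^m$ be the mean over $\T$ of its $y$-component. The spectrum of $H$ is absolutely continuous in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $A_0$ does not depend on $x$;
\item[{\rm(ii)}] $m=2$, and all differences $A_0(x)-A_0(x')$ are parallel to a vector $\omega$ which is orthogonal to no nonzero vector of $\Gamma$.
\end{itemize}
\end{cor}

\begin{proof}
Let $A_n(x)$ be the Fourier coefficients of the $y$-component of $A$. Then
$$
\Phi=\langle A_0(x),b\rangle+\sum_{n\ne0,\ n\perp b}\langle A_n(x),b\rangle e^{i\langle n,y\rangle}.
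$$
In case (i) take $b=b_1+Nb_2+\dots+N^{m-1}b_m$, where $\{b_j\}$ is a basis of $\Gamma$. All terms of the sum have $|n|\ge cN$, so it tends to zero as $N\to\infty$. In case (ii) Dirichlet's approximation theorem gives primitive vectors with $|b|\to\infty$ and $\langle\omega,b\rangle\to0$, and all terms of the sum have $|n|\ge c|b|$.
\end{proof}

Now let $m=1$, $\Gamma=T\Z$, $M=[-a/2,a/2]\times[0,a']$, and $A=Bx_1\,dy$. This is a wire in a homogeneous transversal field $B$. Here $\osc\Phi=|B|aT$, so that there are no eigenvalues if $|B|aT<2\pi$.

\begin{theorem}\label{t2}
Consider this wire with the Dirichlet condition and $V=0$, and let $|B|aT>2\pi$. For every $\lambda\in\R$ there is a $T$-periodic family of self-adjoint integral operators $W(y)$, with kernel in $C^\infty(M\times M\times\R)$, such that $\lambda$ is an eigenvalue of $H$.
\end{theorem}

Below $D=-i\partial$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

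\begin{theorem}\label{t3}
Let $B\ne0$, $T>0$ and $n\in\mathbb N$. Let $U\in C^\infty(\R)$ be real and bounded below, and suppose that $U$ and all its derivatives are $O(\langle x\rangle^\alpha)$ for some $\alpha<1$. Then there is a real $V\in C^n(\R^2)$, $T$-periodic in $y$ and tending to zero as $|x|\to\infty$, such that $|B|$ is an eigenvalue of the operator
$$
D_x^2+(D_y-Bx)^2+U(x)+V(x,y)\quad\text{in }L_2(\R^2).
$$
\end{theorem}

\begin{rem}
If $U\to+\infty$, the Floquet fibres of the last operator have compact resolvent, and for $B=0$ the argument of \cite{Th} excludes eigenvalues for every bounded $V$. Taking $U=g'^2-g''$ with $g=\langle x\rangle^{5/4}$, and restricting to functions independent of $\vartheta$, we also get an eigenvalue in a straight cylinder over the surface $dx^2+e^{-4g}d\vartheta^2$. This surface is not compact, but it is complete and has finite area and discrete spectrum. The parabolic confinement of \cite{EJK} is not covered by Theorem~\ref{t3}.
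\end{rem}

For $\kappa\in\C^m$ let $H(\kappa)$ be the operator in $L_2(X)$ defined by the sectorial form
$$
h(\kappa)[u,v]=\bigl((-i\nabla-A+\kappa)u,(-i\nabla-A+\bar\kappa)v\bigr)+\bigl((V+W)u,v\bigr)
$$
on $H^1(X)$ or $H_0^1(X)$. These operators form an analytic family with compact resolvent, and $H$ is the direct integral of $H(\kappa)$ over real $\kappa$ in a cell of the dual lattice.

\begin{theorem}\label{t4}
Under the assumptions of Theorem~{\rm\ref{t1}}, for every $\kappa\in\R^m$ there is $\theta\in\R$ such that, for every $\lambda\in\C$ and all sufficiently large $\tau$,
$$
\bigl\|\bigl(H(\kappa+(\theta+i\tau)e)-\lambda\bigr)^{-1}\bigr\|\le C\tau^{-1}.
$$
\end{theorem}

This estimate excludes eigenvalues that are constant on a line $\kappa+\R e$, and Theorem~\ref{t1} follows by the usual argument (see \cite{BS2} or \cite[\S XIII.16]{RS}). The estimate also survives the addition of any bounded $W$. By Theorem~\ref{t2}, it therefore fails for the wire with $|B|aT>2\pi$ even if $V=W=0$. Thus $2\pi$ is the exact limit of Theorem~\ref{t4} for scalar operators as well.

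Theorem~\ref{t4} is proved in \S4, and Theorems~\ref{t2} and~\ref{t3} in \S5 and \S6.

\section{High frequency limit}

In this section we are in case (a) or (c). Let $L$ be the Laplacian $-\Delta$ on $X$, with the Dirichlet condition in case (c). Let $Q=-i\partial_e$. It commutes with $L$, and its spectrum lies in $2\pi T^{-1}\Z$. For $\tau\ge1$ put
$$
P=\frac{L-\tau^2}{2\tau},\qquad N=1+|P|+|Q| .
$$
The domain of $N^{1/2}$ is the form domain of $L$, and
\begin{equation}\label{grad}
\|\nabla u\|^2\le\tau^2\|u\|^2+2\tau\,\||P|^{1/2}u\|^2 .
\end{equation}

\begin{prop}\label{lq}
Let $q=2p/(p-1)$. For large $\tau$ we have $\|(\tau N)^{-1/2}f\|_{L_q(X)}\le C\|f\|_{L_2(X)}$.
\end{prop}

\begin{proof}
Let $H_0(\tau)$ be the free operator with quasimomentum $(\pi/T+i\tau)e$. For the present values of $p$, the operators $|H_0(\tau)|^{-1/2}\colon L_2\to L_q$ are uniformly bounded for large $\tau$. This is \cite[Theorem 4.2]{FK}, whose hypothesis is verified in \S4 of that paper. It remains to note that $H_0(\tau)$ and $N$ have a common eigenbasis and $|H_0(\tau)|\le C\tau N$.
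\end{proof}

Fix a sequence $\tau_n\to\infty$, and let $P_n$, $N_n$ be the corresponding operators. A bounded sequence $v=(v_n)$ in $L_2(X)$ is called \emph{admissible} if $\mathbf 1_{N_n>R}\,v_n=0$ for some $R$ and all $n$. It is called \emph{tight} if
$$
\lim_{R\to\infty}\limsup_{n\to\infty}\|\mathbf 1_{N_n>R}\,v_n\|=0 .
$$
A \emph{first order family} is a sequence $K_n=f-i\tau_n^{-1}Y$, where $f$ is a smooth real function and $Y$ is a smooth real vector field tangent to $\partial X$. Its symbol is $\sigma_K=f+\xi(Y)\in C(\Sigma)$. Such symbols separate the points of $\Sigma$. Denote by $\varphi_{t,s}$ the map $\varphi_t$ followed by the shift by $se$.

We need the propagation theorem for semiclassical measures in the following form.

\begin{prop}\label{meas}
There is a linear quantization $f\mapsto\Op_n(f)$, defined on a dense subspace of $C(\Sigma)$, with the following properties. Every admissible $v$ has a subsequence along which $(\Op_n(f)v_n,v_n)\to\int f\,d\mu_v$, where $\mu_v$ is a positive measure on $\Sigma$. Along any such subsequence:
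\begin{itemize}
\item[{\rm(i)}] $(K_nv_n,K_n'v_n)\to\int\sigma_K\sigma_{K'}\,d\mu_v$ for all first order families $K$, $K'$;
\item[{\rm(ii)}] the sequence $e^{-i(tP_n+sQ)}v_n$ has the measure $(\varphi_{t,s})_*\mu_v$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a) use the semiclassical calculus with parameter $1/\tau_n$. Admissibility places the measure on $\Sigma$, (i) is the composition formula, and (ii) is Egorov's theorem \cite{Zw}.

In case (c) we use Lebeau's theorem \cite[Appendix]{Le}; see also \cite{Bu}. It states the following. Let $u_n$ be solutions of the Dirichlet problem for the wave equation on $\R\times M$ which have bounded energy and tend weakly to zero. Then a subsequence has a defect measure, tested by interior and tangential pseudodifferential operators. This measure is carried by the compressed characteristic set and is invariant under the generalized flow.

Accordingly, let $\Op_n(f)$ be a sum of an interior and a tangential semiclassical operator on $M$, depending on $y$ as a parameter. An admissible sequence has a fixed finite set of Fourier modes in $y$. By polarization it is enough to treat a sequence $w_n\in L_2(M)$ on which $\sqrt{-\Delta_M}-\tau_n$ is bounded. For such a sequence,
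$$
w_n(t):=e^{it\tau_n}e^{-it\sqrt{-\Delta_M}}w_n=e^{-itP_n}w_n+o(1).
$$
Apply Lebeau's theorem to $u_n=\tau_n^{-1}e^{-it\tau_n}w_n(t)$. The functions $w_n(t)$ are Lipschitz in $t$, uniformly in $n$, so $D_t$ may be replaced by $-\tau_n$ in the test operators. Hence the defect measure is a multiple of $\mu_t\,dt$, where $\mu_t$ is the semiclassical measure of $w_n(t)$, and $\mu_t$ is weakly continuous in $t$. Invariance gives $\mu_t=(\varphi_t)_*\mu_0$. This is (ii) for $s=0$, and the dependence on $s$ is obvious.

For (i), note that $\|v_n\|_{H^2}\le C\tau_n^2$, so that frequency cutoffs may be inserted. Near the boundary $Y$ is the sum of a tangential field and $\rho g\,\partial_\rho$, where $\rho$ is the distance to the boundary. The latter term is an interior operator up to an error that can be made arbitrarily small. So (i) follows again from the composition formula.
\end{proof}

Fix a free ultrafilter on $\mathbb N$. Let $\K$ be the Hilbert space obtained from the admissible sequences by completion with respect to $(v,w)=\lim(v_n,w_n)$, the limit being taken along the ultrafilter. Every tight sequence defines an element of $\K$, with norm $\lim\|v_n\|$. The operators $e^{-i(tP_n+sQ)}$ induce a strongly continuous unitary group $\mathcal U(t,s)=e^{-i(tP+sQ)}$ in $\K$. Its generators, again denoted by $P$ and $Q$, act termwise on admissible sequences. These sequences form a core for the normal operator
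$$
\mathcal N=P+iQ
$$
and for its adjoint.

\begin{lemma}\label{rep}
There is a unital $*$-representation $\varrho$ of $C(\Sigma)$ in $\K$ such that
$$
\mathcal U(t,s)^*\varrho(f)\,\mathcal U(t,s)=\varrho(f\circ\varphi_{t,s}),\qquad
\varrho(\sigma_K)v=(K_nv_n)
$$
for all first order families $K$ and admissible $v$.
\end{lemma}

\begin{proof}
Any countable family of limits along the ultrafilter is attained along a subsequence. So Proposition~\ref{meas} holds for these limits. The measure $\mu_v$ is quadratic in $v$, and the formula $(\varrho(f)v,v)=\int f\,d\mu_v$ defines a positive unital linear map. It is covariant by (ii).

We claim that $(K_nv_n)$ is tight. Let $w$ be a finite combination of eigenfunctions of $L$, and omit the index $n$. Then
\begin{equation}\label{comm}
|(Kv,Lw)-(KLv,w)|\le C(\tau\|w\|+\|\nabla w\|).
\end{equation}
Indeed, for $K=f$ the difference equals $(v\nabla f,\nabla w)-(\nabla v,w\nabla f)$, and $\|\nabla v\|\le C\tau$. For a field $Y$ tangent to the boundary, integration by parts gives
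$$
(Yv,Lw)-(YLv,w)=(\nabla Yv,\nabla w)+(\nabla v,\nabla Yw)+(\nabla v,\nabla(w\operatorname{div}Y)).
$$
The integrands of the first two terms add up to $Y\langle\nabla v,\nabla w\rangle+O(|\nabla v||\nabla w|)$. So the whole expression is $O(\tau\|w\|_{H^1})$, which proves \eqref{comm}.

Divide \eqref{comm} by $2\tau$ and take $w=P^{-1}\mathbf 1_{|P|>R}\,g$. Since $KPv$ is bounded, \eqref{grad} gives
$$
\|\mathbf 1_{|P|>R}\,Kv\|\le C\bigl(R^{-1}+(\tau R)^{-1/2}\bigr).
$$
Moreover, $QKv$ is bounded, because $i[Q,K]$ is again a first order family. The claim follows.

By (i) and polarization, $(K_nv_n)=\varrho(\sigma_K)v$ in $\K$. Applying (i) once more, we get $\varrho(\sigma_K^2)=\varrho(\sigma_K)^2$. A positive map on a commutative $C^*$-algebra is completely positive, so this equality implies $\varrho(\sigma_Kg)=\varrho(\sigma_K)\varrho(g)$ for all $g$ (see \cite{Ch}). By the Stone--Weierstrass theorem, $\varrho$ is multiplicative.
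\end{proof}

\begin{lemma}\label{inj}
Let $a\in C(\Sigma)$, and put
$$
a_S=\frac1{ST}\int_0^S\!\!\int_0^Ta\circ\varphi_{t,s}\,ds\,dt .
$$
If $0<T\operatorname{Im}a_S<2\pi$ on $\Sigma$, then $\mathcal N-\varrho(a)$ is injective.
\end{lemma}

\begin{proof}
Let $\vartheta(t)$ be equal to $-1$ for $t\le0$, to $1$ for $t\ge S$, and linear in between. The function
$$
E(t,s)=\frac1{2iT}\Bigl(\coth\frac{\pi(t+is)}T-\vartheta(t)\Bigr)
$$
is integrable on $\R\times(\R/T\Z)$, and
\begin{equation}\label{fund}
(i\partial_t-\partial_s)E=\delta-(ST)^{-1}\mathbf 1_{[0,S]}(t).
\end{equation}
Put $\psi=\iint E(t,s)\,a\circ\varphi_{t,s}\,dt\,ds\in C(\Sigma)$.

Let $u,w\in\operatorname{Dom}\mathcal N$. The function $F(t,s)=(\varrho(a)\,\mathcal U(t,s)u,\mathcal U(t,s)w)$ is bounded together with its continuous first derivatives, and
$$
(\partial_s-i\partial_t)F=(\varrho(a\circ\varphi_{t,s})u,\mathcal N^*w)-(\varrho(a\circ\varphi_{t,s})\mathcal Nu,w).
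$$
Integrating against $E$ and using \eqref{fund}, we obtain
$$
(\varrho(\psi)u,\mathcal N^*w)-(\varrho(\psi)\mathcal Nu,w)=(\varrho(a-a_S)u,w).
$$
Thus $\varrho(\psi)$ preserves $\operatorname{Dom}\mathcal N$, and $[\mathcal N,\varrho(\psi)]=\varrho(a-a_S)$. This commutator commutes with $\varrho(\psi)$, so summing the exponential series gives
$$
(\mathcal N-\varrho(a_S))\,\varrho(e^{-\psi})=\varrho(e^{-\psi})\,(\mathcal N-\varrho(a)).
$$

It remains to show that $\mathcal Nv=\varrho(a_S)v$ implies $v=0$. The function $a_S$ is invariant under $\varphi_{0,s}$, so $\varrho(a_S)$ commutes with $Q$. Hence the component $v_j$ of $v$ in the eigenspace $Q=2\pi j/T$ satisfies the same equation. Taking the imaginary part of the scalar product with $v_j$, we find
$$
\bigl(\varrho(2\pi j-T\operatorname{Im}a_S)v_j,v_j\bigr)=0 .
$$
The function $2\pi j-T\operatorname{Im}a_S$ has constant sign and is bounded away from zero. So $v_j=0$ for every $j$.
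\end{proof}

\section{Proof of Theorem \ref{t4}}

\emph{Reductions.} In case (c) we may assume that $A$ is tangent to the boundary. Indeed, let $g=\langle A,\partial_\rho\rangle$ on $\partial X$, and let $g_\rho$ be a mollification of $g$ at scale $\rho$. The function $\chi=\rho g_\rho$, cut off away from the boundary, belongs to $C^1(X)$, and $\partial_\rho\chi=g$ on $\partial X$. Conjugation by $e^{i\chi}$ replaces $A$ by $A-\nabla\chi$. It does not change $\Phi$ and preserves the assumptions on $V$ and $W$.

In case (b) perform the same gauge transformation at one pair of opposite faces, and extend $A$ and $V$ by reflection in these faces. The extended $A$ is continuous. Let $W$ act as before on odd functions (even ones for the Neumann problem), and as zero on their orthogonal complement. The old operator is a direct summand of the new one. Repeating this for each pair of faces, we arrive at case (a) with a flat torus $M$ and the same value of $\osc\Phi_S$.

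Finally, replace $A$ by $A-\kappa-\theta e$. This subtracts the constant $\langle\kappa,b\rangle+\theta T$ from $\Phi$. We choose $\theta$ so that
\begin{equation}\label{gap}
0<\Phi_S<2\pi\quad\text{on }\Sigma .
\end{equation}

\emph{The form.} We now have
$$
\frac{h(i\tau e)[u,w]-\lambda(u,w)}{2\tau}=((P+iQ)u,w)-r[u,w]+\frac{((V+W-\lambda)u,w)}{2\tau},
$$
where the first term is understood as a form, and
$$
r[u,w]=\frac{(-iA\cdot\nabla u,w)+(u,-iA\cdot\nabla w)-(|A|^2u,w)}{2\tau}+i(A_eu,w).
$$
Substitute $u=N^{-1/2}f$ and $w=N^{-1/2}g$, and let $F_\tau$ be the bounded operator in $L_2(X)$ given by the resulting form in $f,g$. It suffices to prove that
\begin{equation}\label{goal}
\|F_\tau f\|\ge c\|f\|\quad\text{for large }\tau .
\end{equation}
Indeed, since $N\ge1$, this gives $\|(H(i\tau e)-\lambda)u\|\ge2c\tau\|u\|$, and the spectrum of $H(i\tau e)$ is discrete.

The contribution of $V+W-\lambda$ to $F_\tau$ tends to zero in norm. For bounded terms this is clear. The potential $V$ is the sum of a bounded function and a function with arbitrarily small $L_p$-norm, and the latter is handled by H\"older's inequality and Proposition~\ref{lq}. Next, by \eqref{grad},
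\begin{equation}\label{rb}
|r[N^{-1/2}f,N^{-1/2}g]|\le C\bigl(\|N^{-1/2}f\|+\tau^{-1/2}\|f\|\bigr)\bigl(\|N^{-1/2}g\|+\tau^{-1/2}\|g\|\bigr).
\end{equation}

\emph{Passage to the limit.} If \eqref{goal} fails, there are $\tau_n\to\infty$ and $f_n$ with $\|f_n\|=1$ and $F_{\tau_n}f_n\to0$. On the subspace where $N\ge2$ we have $|P+iQ|\ge N/3$. Together with \eqref{rb}, this gives
$$
\|\mathbf 1_{N_n>R}\,f_n\|\le CR^{-1/2}+o(1),\qquad R\ge2 .
$$
So $(f_n)$ is tight, and $v_n=N_n^{-1/2}f_n$ defines a nonzero element $v\in\K$.

Let $w$ be admissible. Then $N_n^{1/2}w_n$ is bounded, and therefore
$$
(v_n,(P_n-iQ)w_n)-r[v_n,w_n]\to0 .
$$
Put $a=\xi(A)+iA_e$. This function is continuous on $\Sigma$, because $A$ is tangent to the boundary. We claim that $\lim r[v_n,w_n]=(\varrho(a)v,w)$. For smooth $A$ and admissible $v$ this follows from Lemma~\ref{rep}. By \eqref{rb}, we may approximate $v_n$ by $\mathbf 1_{N_n\le R}\,v_n$. We may also approximate $A$ uniformly by smooth fields tangent to the boundary. This proves the claim.

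Hence $(v,\mathcal N^*w)=(\varrho(a)v,w)$ for all $w$ in a core of $\mathcal N^*$, that is, $\mathcal Nv=\varrho(a)v$. But $T\operatorname{Im}a_S=\Phi_S$, so \eqref{gap} and Lemma~\ref{inj} give $v=0$. This contradiction proves Theorem~\ref{t4}. \qed

\section{Proof of Theorem \ref{t2}}

By reflection and scaling we may assume that $B>0$ and $a'=\pi$. Put
$$
\Pi=D_y-Bx_1,\qquad\mathcal L=\Pi^2+D_{x_1}^2+D_{x_2}^2-\lambda,\qquad e_\nu(x_2)=\sqrt{2/\pi}\,\sin\nu x_2 .
$$
The functions proportional to $e_\nu$ form the \emph{channel} $\nu$, which is preserved by $\Pi$ and $\mathcal L$. We regard functions on $\Xi$ as functions of $y$ with values in $L_2(M)$, and $(\cdot,\cdot)$ is the scalar product in that space.

Fix a smooth even convex function $\phi$ with $\phi'(y)=y^{3/4}$ for $y\ge1$. A smooth function on $\Xi$ is called \emph{tempered} if each of its derivatives is bounded by a power of $\langle y\rangle$, and \emph{negligible} if each derivative is $O(\langle y\rangle^{-\infty})$.

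We first construct an approximate solution whose translates have a biorthogonal system. This is where the flux condition is used.

\begin{lemma}\label{appr}
There are smooth functions $u$ and $\ell$ on $\Xi$, with $u=0$ on $\partial\Xi$, such that $e^\phi u$ and $e^{-\phi}\ell$ are tempered, $e^\phi\mathcal Lu$ is negligible, and
\begin{equation}\label{bi}
(u(y+jT),\ell(y))=\delta_{j0},\qquad y\in\R,\quad j\in\Z .
\end{equation}
They involve only finitely many channels with $\nu\in3\Z$. In each channel $u$ has compact support. For large $\nu$ this support lies on one side of $y=0$, in the region $|y|^{3/4}\asymp\nu$.
\end{lemma}

\begin{proof}
\emph{Parameters.} Let $p_0$ be large. For an integer $p\ge p_0$ put
$$
y_p=pT,\qquad\tau=\tau_p=\phi'(y_p),\qquad R=\tau^{1/8}.
$$
There are $O(\tau^{5/12})$ indices $p'$ with $|\tau_{p'}-\tau_p|\le\tau^{1/12}$. So we can choose successively integers $\nu_p\equiv1\pmod3$ with $\tau^{1/2}\le\tau-\nu_p\le2\tau^{1/2}$ in such a way that
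\begin{equation}\label{sep}
p'<p,\quad\nu_{p'}=\nu_p\quad\Longrightarrow\quad\tau_p-\tau_{p'}>\tau_p^{1/12}.
\end{equation}
Put $\mu=(\nu_p^2-\lambda)^{1/2}$. Let $\eta_p$ be a point of $BT\Z$ nearest to $(\tau^2-\mu^2)^{1/2}$. Then $\eta_p\asymp\tau^{3/4}$.

Let $\psi(\mu,\eta)$ be a real classical symbol with principal part $(\mu^2+\eta^2)^{1/2}$ which satisfies
$$
\psi^2-B\partial_\eta\psi=\mu^2+\eta^2
$$
up to a symbol of order $-\infty$. It is obtained by asymptotic summation of homogeneous terms of degrees $1,-1,-3,\dots$, which the equation determines recursively. For $|\eta-\eta_p|\le CR^2$ we have
\begin{equation}\label{psi}
\psi(\mu,\eta_p)=\tau+O(R^{-2}),\qquad\partial_\eta\psi\asymp R^{-2},\qquad\partial_\eta^n\psi=O(\tau^{1-n})\quad(n\ge2).
\end{equation}

\emph{Wave packets.} Let $\beta\in C_0^\infty(-1,1)$ be equal to $1$ near zero. For $t=y-y_p$, $|t|\le R^2$, put
$$
\Theta(\xi,t)=\int_0^t\psi(\mu,\eta_p+\xi+Bs)\,ds-\phi(y)+\phi(y_p),
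$$
$$
G(x_1,t)=\frac{e^{-\phi(y)}}{2\pi}\int\beta(\xi/R)\,e^{i\xi x_1-\Theta(\xi,t)}\,d\xi .
$$
Here $\phi''=O(\tau^{-1/3})=o(R^{-2})$. So \eqref{psi} gives, for $|\xi|\le R$,
$$
\Theta\ge ct^2R^{-2}-C|t|R^{-1},\qquad|\partial_\xi^n\Theta|\le C_n|t|R^{-1-n}\quad(n\ge1).
$$
Integrating by parts, we obtain for every $n$
$$
e^{\phi}|G|\le C_nR\,\langle Rx_1\rangle^{-n}e^{-c't^2/R^2}.
$$
Each derivative in $x_1$ or $t$ adds at most a factor $\tau$. By the equation for $\psi$, the operator
$$
\mathcal L_p=D_t^2+(D_{x_1}+\eta_p+Bt)^2+\mu^2
$$
annihilates $G$ up to $O(\tau^{-\infty})e^{-\phi}$, with all derivatives. By the last estimate, the same is true for
$$
g_p=\beta(x_1/\delta)\,\beta(t/R^2)\,G,\qquad\delta=\frac a2-\frac\pi{BT}.
$$
Note that $\delta>0$ precisely because $BaT>2\pi$. Put
$$
\ell_p=e_{\nu_p}(x_2)\,e^{i(\eta_p+Bt)x_1},\qquad
u_p=\ell_p\int_{-\pi/BT}^{\pi/BT}g_p(x_1-s,t)\,ds .
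$$
Then $u_p$ is supported in $|x_1|<a/2$. We have $\mathcal L(\ell_pv)=\ell_p\mathcal L_pv$ for $v=v(x_1,t)$, and $\mathcal L_p$ commutes with shifts in $x_1$. So $e^\phi\mathcal Lu_p=O(\tau^{-\infty})$ with all derivatives.

\emph{Biorthogonality.} Let $|y-y_p|\le T$. The product $(u_{p'}(y+jT),\ell_p(y))$ vanishes unless $\nu_{p'}=\nu_p$. In that case it equals
$$
\int_{-\pi/BT}^{\pi/BT}e^{i\omega s}\,ds\cdot\int e^{i\omega x_1}g_{p'}(x_1,y+jT-y_{p'})\,dx_1,
$$
where $\omega=\eta_{p'}-\eta_p+B(jT-y_{p'}+y_p)\in BT\Z$. The first factor vanishes unless $\omega=0$.

Suppose that $\omega=0$ and the second factor is nonzero. Then $|\eta_{p'}-\eta_p|\le CR^2$, and \eqref{psi} gives $|\tau_{p'}-\tau_p|\le C$. By \eqref{sep}, $p'=p$, and hence $j=0$. In this remaining case the product equals $2\pi(BT)^{-1}e^{-\phi(y)}(1+o(1))$.

For $p\le-p_0$ repeat the construction with channels $\nu\equiv2\pmod3$, and apply the map $u(y)\mapsto\overline{u(-y)}$, which commutes with $\mathcal L$. Cover $[-y_{p_0},y_{p_0}]$ by finitely many open intervals of length less than $T$. To each of them assign its own channel $\nu\in3\Z$ and the pair
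$$
u_*=\alpha(y)\rho(x_1)e_\nu,\qquad\ell_*=\rho(x_1)e_\nu .
$$
Here $\alpha$ is smooth, positive on the interval and zero elsewhere, and $\rho\in C_0^\infty(-a/2,a/2)$ is real and even with $\|\rho\|_{L_2}=1$.

Let $u$ be the sum of all $u_p$ and $u_*$. At each $y$ the number of nonzero terms is bounded by a power of $\langle y\rangle$. Let $\ell$ be obtained by gluing the functions $\ell_p/\overline{(u,\ell_p)}$ and $\ell_*/\overline{(u,\ell_*)}$ with a partition of unity in $y$ that has bounded derivatives. All assertions follow.
\end{proof}

A self-adjoint potential can cancel the error $\mathcal Lu$ only if the Wronskians of the translates of $u$ vanish. For $j\ge0$ put
$$
w_j(y)=(\Pi u(y+jT),u(y))+(u(y+jT),\Pi u(y)).
$$
With $f=\mathcal Lu$ we have
\begin{equation}\label{wr}
D_yw_j=(f(y+jT),u(y))-(u(y+jT),f(y)).
\end{equation}

\begin{lemma}\label{iso}
There is a smooth $\tilde u$, vanishing on $\partial\Xi$ and lying in channels not used in Lemma~{\rm\ref{appr}}, such that $e^\phi\tilde u$ is negligible and all Wronskians of $u+\tilde u$ vanish.
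\end{lemma}

\begin{proof}
By the support properties of $u$, we have $w_j(y)=0$ unless $\langle y\rangle\asymp\langle y+jT\rangle$ and, for large $|y|$, the numbers $y$ and $y+jT$ have the same sign. Integrate \eqref{wr} from $+\infty$ if $y>0$, and from $-\infty$ if $y<0$. By the monotonicity of $\phi$ on each half-line,
\begin{equation}\label{wb}
|\partial_y^nw_j(y)|\le C_{n,n'}\langle y\rangle^{-n'}e^{-\phi(y)-\phi(y+jT)}
\end{equation}
for all $n,n'$, uniformly in $j$.

Take a smooth partition of unity $\chi_r(y)=\chi(y-rT/4)$, $r\in\Z$, with $\operatorname{supp}\chi\subset(-T/4,T/4)$. Take a real $\alpha\in C_0^\infty(-T/2,T/2)$ equal to $1$ on $\operatorname{supp}\chi$, and put
$$
s_r(y)=\delta_r\,e^{-\phi(y)}\alpha(y-rT/4),\qquad\delta_r=\langle r\rangle^{-n(r)},
$$
where $n(r)\to\infty$ as $|r|\to\infty$.

Consider all triples $(r,j,c)$ with $\chi_rw_j\not\equiv0$ and $c\in\{1,i\}$, where only $c=i$ is taken if $j=0$. For each $r$ there are $O(\langle r\rangle)$ of them. So each triple can be given its own unused channel $\nu\in3\Z$ with $\nu=O(\langle r\rangle^2)$. In this channel place the function
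\begin{equation}\label{corr}
\rho(x_1)e_\nu(x_2)\bigl(s_r(y)+c\,(s_r\gamma)(y-jT)\bigr),
\end{equation}
where $\gamma$ is real and will now be chosen.

Since $\rho$ is even, $\Pi$ may be replaced by $D_y$ in the Wronskians of \eqref{corr}. The support of $s_r$ is shorter than $T$. So the only nonzero Wronskian of \eqref{corr} has index $j$. It equals $-ic\,s_r^2\gamma'$ if $j\ge1$, and $2s_r^2\gamma'$ if $j=0$. For $j\ge1$ we take
$$
\gamma(y)=\int_y^\infty\frac{\chi_r\,\omega}{s_r^2}\,dy',\qquad
\omega=\operatorname{Re}w_j\ \text{ if }c=i,\qquad\omega=-\operatorname{Im}w_j\ \text{ if }c=1 .
$$
For $j=0$ we take $\omega=w_0/2$, which is real. Wronskians from different channels add. So the sum $\tilde u$ of all functions \eqref{corr} cancels every $w_j$.

By convexity, $\phi(y')-\phi(y'+jT)$ does not increase in $y'$. Hence \eqref{wb} gives
$$
|\partial_y^n(s_r\gamma)(y)|\le C_{n,n'}\,\delta_r^{-1}\langle r\rangle^{-n'}e^{-\phi(y+jT)}
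$$
for all $n,n'$, with constants independent of the choice of $\delta_r$. If $n(r)$ grows slowly enough, the right side is still $O(\langle r\rangle^{-\infty})e^{-\phi(y+jT)}$ for each $n$. Then $e^\phi\tilde u$ is negligible.
\end{proof}

Replace $u$ by $u+\tilde u$. This preserves \eqref{bi} and the estimates of Lemma~\ref{appr}. Write $u_j$, $f_j$, $\ell_j$ for the values of $u$, $f=\mathcal Lu$, $\ell$ at $y+jT$. By \eqref{bi}, \eqref{wr} and Lemma~\ref{iso},
\begin{equation}\label{sym}
(u_j,\ell_{j'})=\delta_{jj'},\qquad(f_j,u_{j'})=(u_j,f_{j'}).
\end{equation}
Define
$$
W(y)g=-\sum_j\bigl((g,\ell_j)f_j+(g,f_j)\ell_j\bigr)+\sum_{j,j'}(f_j,u_{j'})\,(g,\ell_j)\,\ell_{j'} .
$$
The exponential weights cancel in every term. By \eqref{sym}, in the double sum we may always put $f$ at the index of larger modulus. So the kernels of both series converge with all derivatives, locally uniformly in $y$.

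The family $W(y)$ is $T$-periodic. It is self-adjoint by \eqref{sym}, and \eqref{sym} also gives $W(y)u(y)=-f(y)$. Thus $(\mathcal L+W)u=0$. The function $u$ is nonzero, vanishes on $\partial\Xi$, and decays faster than any exponential together with its derivatives. So it is an eigenfunction of $H$. \qed

\section{Proof of Theorem \ref{t3}}

By reflection and scaling we may assume that $B=2$. Put
$$
z=x+iy,\qquad\partial=\tfrac12(\partial_x-i\partial_y),\qquad\cT=\partial-\bar z .
$$
For $u=e^{ixy-|z|^2/2+\Psi}$ and $\zeta=\bar\partial\Psi$, direct computation gives
\begin{equation}\label{ric}
\bigl(D_x^2+(D_y-2x)^2-2\bigr)u=-4\,(\cT\zeta+\zeta\,\partial\Psi)\,u .
\end{equation}
Let $\cS=\partial\bar\partial^{-1}$ be the Beurling transform, which is bounded in $W^s_p(\R^2)$ for $1<p<\infty$. Put $f^\sharp(z)=\overline{f(\bar z)}$, and call $f$ \emph{symmetric} if $f^\sharp=f$. Both $\cT$ and $\cS$ commute with $\sharp$. Let $\mathcal C=\R\times(\R/T\Z)$.

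\begin{lemma}\label{lin}
Let $s\ge0$ be an integer. To each symmetric $F\in H^s(\R^2)$ one can assign, in a real-linear and bounded way, a symmetric $\sigma\in H^s(\R^2)$ and a real $V\in H^s(\mathcal C)$ such that $\cT\sigma=V+F$.
\end{lemma}

\begin{proof}
We have
$$
\cT=\tfrac i2(D_x+2y)+\tfrac12(D_y-2x),\qquad[\cT^*,\cT]=2 .
$$
So $\cT$ and $\cT^*$ have a common domain $\mathcal H$, which we equip with the graph norm. The operator $\cT^*$ maps $\mathcal H$ onto $L_2$, and its kernel is the Fock space
$$
\mathcal F=\{e^{-|z|^2}g(z)\in L_2:\ g\text{ is entire}\}.
$$
The orthogonal projector $\mathcal P$ onto $\mathcal F$ has the kernel $\frac2\pi e^{-|z-z'|^2+2i\operatorname{Im}(z\bar z')}$. By duality,
\begin{equation}\label{apr}
\|\sigma\|_{L_2}\le C\|\cT\sigma\|_{\mathcal H'}\qquad(\sigma\in L_2),
\end{equation}
and the range of $\cT\colon L_2\to\mathcal H'$ is the annihilator of $\mathcal F$.

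Put $\Per g=\sum_jg(x,y+jT)$. Apply the Fourier transform in $x$, and note that $\sum_j\langle\xi+2y+2jT\rangle^{-2}$ is bounded. The Cauchy--Schwarz inequality gives
\begin{equation}\label{per}
\|\Per g\|_{L_2(\mathcal C)}\le C\bigl(\|g\|+\|(D_x+2y)g\|\bigr)\le C\|g\|_{\mathcal H}.
\end{equation}
Hence $L_2(\mathcal C)$ is continuously embedded in $\mathcal H'$.

We look for $V$ in the form $V=\Per(G+\overline G)$ with a symmetric $G\in\mathcal F$, so that $\overline{G(z)}=G(\bar z)$. Let $\Lambda G=e^{iTx}G(x,y+T/2)$, a unitary operator in $\mathcal F$. For $G'\in\mathcal F$, complete the square in the exponent and use the reproducing formula. This gives
$$
\int G(z+ijT)\,\overline{G'(z)}\,dx\,dy=e^{-j^2T^2/4}(\Lambda^jG,G'),
$$
$$
\int G(\overline{z+ijT})\,\overline{G'(z)}\,dx\,dy=\frac\pi2\,G(-ijT/2)\,\overline{G'(-ijT/2)} .
$$
Therefore $(V,G')=(\mathcal MG,G')$, where the operator $\mathcal M$ in $\mathcal F$ is defined by
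$$
(\mathcal MG,G')=\sum_je^{-j^2T^2/4}(\Lambda^jG,G')+\frac\pi2\sum_jG(ijT/2)\,\overline{G'(ijT/2)} .
$$
The second sum is a nonnegative form. The function $\sum_je^{-j^2T^2/4}e^{ij\theta}$ is strictly positive by the Poisson summation formula. So $\mathcal M\ge c>0$. Also, $\mathcal M$ commutes with $\sharp$.

Put $G=-\mathcal M^{-1}\mathcal PF$. Then $V+F$ annihilates $\mathcal F$, so the equation $\cT\sigma=V+F$ has a unique solution $\sigma\in L_2$. By uniqueness, it is symmetric.

We turn to regularity. Integration by parts in the integral for $\mathcal PF$ gives
$$
\|\langle z\rangle^s\mathcal PF\|\le C\|F\|_{H^s}.
$$
The invertible operator $\mathcal M\mathcal P+I-\mathcal P$ differs from $I$ by an operator with kernel $O(e^{-|z-z'|^2/2})$. Conjugation by $\langle\varepsilon z\rangle^s$ therefore changes it by $O(\varepsilon)$ in norm. Taking $\varepsilon$ small, we get $\|\langle z\rangle^sG\|\le C\|F\|_{H^s}$.

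Differentiating the identity $G=\mathcal PG$, we see that all derivatives $G^{(\gamma)}$ of order at most $s$, and also $(D_x+2y)G^{(\gamma)}$, are bounded in $L_2$ by $C\|\langle z\rangle^sG\|$. By \eqref{per}, $\|V\|_{H^s(\mathcal C)}\le C\|F\|_{H^s}$. Finally, the commutators of $\cT$ with $\partial_x$ and $\partial_y$ are constants. Applying \eqref{apr} to difference quotients, we obtain $\|\sigma\|_{H^s}\le C\|F\|_{H^s}$ by induction.
\end{proof}

Let $\beta$ be the cutoff function from \S5, and put $U_r(x)=(1-\beta(x/r))U(x)$. We shall solve the equation
\begin{equation}\label{nl}
\cT\zeta+\zeta\,\cS\zeta=\tfrac14U_r+V
\end{equation}
for large $r$. Put
$$
\zeta_0=-\frac{U_r}{4\bar z},\qquad\zeta_1=\frac{\partial\zeta_0+\zeta_0\,\cS\zeta_0}{\bar z},\qquad\zeta_*=\zeta_0+\zeta_1 .
$$
These functions are symmetric and supported in $|x|\ge cr$. Fix $p>\max\bigl(2,2/(1-\alpha)\bigr)$. As $r\to\infty$, we have $\zeta_0\to0$ in every $W^l_p(\R^2)$. The function $1/\bar z$ belongs to $L_q(\{|z|>1\})$ for all $q>2$, so H\"older's inequality gives $\zeta_1\to0$ in every $H^l(\R^2)$. Hence $\zeta_*$ and $\cS\zeta_*$ tend to zero in every $W^l_\infty$, and
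$$
F_*:=\cT\zeta_*+\zeta_*\cS\zeta_*-\tfrac14U_r=\partial\zeta_1+\zeta_0\,\cS\zeta_1+\zeta_1\,\cS\zeta_*
$$
tends to zero in every $H^l$.

For $\zeta=\zeta_*+\sigma$, equation \eqref{nl} takes the form
$$
\cT\sigma=V-F_*-\zeta_*\cS\sigma-\sigma\,\cS\zeta_*-\sigma\,\cS\sigma .
$$
Take $s=n+2$. The space $H^s(\R^2)$ is an algebra. For large $r$, Lemma~\ref{lin} therefore turns this equation into a fixed point problem for a contraction of a small ball in the symmetric part of $H^s$. We obtain a solution $\zeta$ and a real $V\in H^s(\mathcal C)$. In particular, $V\in C^n$ and $V\to0$ as $|x|\to\infty$.

The form $\cS\zeta\,dz+\zeta\,d\bar z$ is closed, bounded and of class $C^1$. So it equals $d\Psi$, where $\Psi\in C^2$ and $|\Psi|\le C\langle z\rangle$. By \eqref{ric} and \eqref{nl}, the function $u=e^{ixy-|z|^2/2+\Psi}$ satisfies
$$
\bigl(D_x^2+(D_y-2x)^2+U_r+4V\bigr)u=2u .
$$
It has Gaussian decay together with its gradient, so it is an eigenfunction. The potential required in the theorem is $4V+U_r-U$. \qed

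\begin{thebibliography}{99}

\bibitem{BS1}
Birman~M.~Sh., Suslina~T.~A., {\it Absolute continuity of a two-dimensional periodic magnetic Hamiltonian with discontinuous vector potential}, St. Petersburg Math. J. 10 (1999), 579--601.

\bibitem{BS2}
Birman~M.~Sh., Suslina~T.~A., {\it A periodic magnetic Hamiltonian with a variable metric. The problem of absolute continuity}, St. Petersburg Math. J. 11 (2000), 203--232.

\bibitem{Bu}
Burq~N., {\it Mesures semi-classiques et mesures de d\'efaut}, S\'eminaire Bourbaki, Ast\'erisque 245 (1997), 167--195.

\bibitem{Ch}
Choi~M.-D., {\it A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. 18 (1974), 565--574.

\bibitem{D1}
Danilov~L.~I., {\it On absolute continuity of the spectrum of a periodic magnetic Schr\"odinger operator}, J. Phys. A 42 (2009), 275204.

\bibitem{D2}
Danilov~L.~I., {\it On eigenvalues of the Landau Hamiltonian with a periodic electric potential}, arXiv:2601.07495.

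\bibitem{EJK}
Exner~P., Joye~A., Kova\v r\'\i k~H., {\it Magnetic transport in a straight parabolic channel}, J. Phys. A 34 (2001), 9733--9752.

\bibitem{FK}
Filonov~N., Kachkovskiy~I., {\it Absolute continuity of the spectrum of the periodic Schr\"odinger operator in a layer and in a smooth cylinder}, J. Math. Sci. 178 (2011), 274--281; arXiv:1011.1394.

\bibitem{Fr}
Friedlander~L., {\it On the spectrum of a class of second order periodic elliptic differential operators}, Commun. Math. Phys. 229 (2002), 49--55.

\bibitem{KF}
Kachkovskii~I., Filonov~N., {\it Absolute continuity of the Schr\"odinger operator spectrum in a multidimensional cylinder}, St. Petersburg Math. J. 21 (2010), 95--109.

\bibitem{KU}
Krupchyk~K., Uhlmann~G., {\it Absolute continuity of the periodic Schr\"odinger operator in transversal geometry}, J. Eur. Math. Soc. 19 (2017), 531--550.

\bibitem{KL}
Kuchment~P., Levendorskii~S., {\it On the structure of spectra of periodic elliptic operators}, Trans. Amer. Math. Soc. 354 (2002), 537--569.

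\bibitem{Le}
Lebeau~G., {\it \'Equation des ondes amorties}, in: Algebraic and Geometric Methods in Mathematical Physics (Kaciveli, 1993), Kluwer, Dordrecht, 1996, 73--109.

\bibitem{MS}
Melrose~R.~B., Sj\"ostrand~J., {\it Singularities of boundary value problems I, II}, Comm. Pure Appl. Math. 31 (1978), 593--617; 35 (1982), 129--168.

\bibitem{Me}
Meshkov~V.~Z., {\it On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR Sb. 72 (1992), 343--361.

\bibitem{RS}
Reed~M., Simon~B., {\it Methods of Modern Mathematical Physics, Vol. 4: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{ShS}
Shterenberg~R.~G., Suslina~T.~A., {\it Absolute continuity of the spectrum of the magnetic Schr\"odinger operator with a metric in a two-dimensional periodic waveguide}, St. Petersburg Math. J. 14 (2003), 305--343.

\bibitem{Sj}
Sj\"ostrand~J., {\it Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. RIMS 36 (2000), 573--611.

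\bibitem{Sob}
Sobolev~A.~V., {\it Absolute continuity of the periodic magnetic Schr\"odinger operator}, Invent. Math. 137 (1999), 85--112.

\bibitem{Su}
Suslina~T.~A., {\it On the absence of eigenvalues of a periodic matrix Schr\"odinger operator in a layer}, Russian J. Math. Phys. 8 (2001), 463--486.

\bibitem{Th}
Thomas~L., {\it Time dependent approach to scattering from impurities in a crystal}, Commun. Math. Phys. 33 (1973), 335--343.

\bibitem{Zw}
Zworski~M., {\it Semiclassical Analysis}, Graduate Studies in Mathematics 138, AMS, Providence, 2012.

\end{thebibliography}
\end{document}
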